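\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\Qt}{\widetilde{Q}}

\title{Cancellativization of dimer models in one step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Beil, Ishii and Ueda
that a dimer model with a non-degenerate characteristic polygon
contains a cancellative dimer model with the same polygon,
by taking the union of one suitably chosen perfect matching for each corner.
\end{abstract}

\section{Introduction}

A \emph{dimer model} is a bipartite graph
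which cuts the torus $T=\bR^2/\bZ^2$ into disks.
Its dual graph is a quiver with relations,
and the model is called \emph{cancellative}
if arrows can be cancelled from equalities of paths in the resulting algebra.
Cancellative models are a source of three-dimensional Calabi-Yau algebras
(see e.g.\ \cite{Broomhead}).
When every edge lies in a perfect matching,
cancellativity is equivalent to a condition on zigzag paths
known as \emph{consistency} \cite{IU,Bocklandt}.

The height changes of the perfect matchings of a dimer model
span its \emph{characteristic polygon},
which is called \emph{non-degenerate} if its interior is non-empty.
Beil, Ishii and Ueda proved the following:

\begin{theorem}[{\cite[Theorem 1.3]{BIU}}] \label{th:main}
Every dimer model $G$ with a non-degenerate characteristic polygon
can be turned, by deleting edges,
into a cancellative dimer model with the same characteristic polygon.
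\end{theorem}

Here a node which has lost all its edges is discarded;
see Remark \ref{rm:nodes}.

The proof in \cite{BIU} has two stages.
The first modifies matchings and deletes edges, one side of the polygon at a time,
until differences of adjacent corner matchings consist of zigzag paths.
The second removes bad intersections of zigzag paths by repeated surgery,
and controls the polygon through Gulotta's theorem \cite{Gulotta}
that the characteristic polygon of a consistent model is its zigzag polygon.
The closest later work is by Beil \cite{Beil-CC},
who constructs cyclic contractions of dimer algebras
by successively contracting arrows
which can be avoided without changing the height change of any matching.
To recognize the outcome as cancellative,
he uses a criterion in terms of simple matchings
\cite[Theorem 3.11]{Beil-NC},
obtained from a study of minimal non-cancellative pairs of paths.

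We show that the cancellative model can be written down directly.
Call a perfect matching \emph{confluent} if,
on the universal cover,
the paths of the quiver which avoid it
lead from all vertices to common vertices arbitrarily far away
(Definition \ref{df:confluent}).
Theorem \ref{th:main} is contained in the following:

\begin{theorem} \label{th:union}
Let $G$ be a dimer model with a non-degenerate characteristic polygon $\Delta$.
Each corner of $\Delta$ is the height change of a confluent perfect matching.
If one such matching is chosen for each corner,
then their union has a connected component
which is a cancellative dimer model with characteristic polygon $\Delta$.
\end{theorem}

The proof needs no iteration, no surgery and no zigzag polygon.
Besides elementary topology, it quotes two results.
One is the Birkhoff--von Neumann theorem.
The other is the equivalence of consistency and cancellativity,
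which serves, as in \cite{BIU}, only to translate the conclusion.

Section \ref{sc:dimer} fixes notation.
In Section \ref{sc:zigzag}, we deduce from Euler's formula
that a dimer model is consistent
if its edges are covered by matchings without alternating faces.
In Section \ref{sc:confluent}, we construct confluent matchings by shortest paths,
and show by a winding number argument
that they have no alternating faces as soon as they cover all the edges.
Theorem \ref{th:union} follows from these three lemmas.

The main new ingredient is the last of them, Lemma \ref{lm:key}.
The weights in Section \ref{sc:zigzag} are the R-charges, or rhombus angles,
of \cite{HV,KS};
their relation with corner matchings goes back to \cite{BZ},
and their relation with consistency is known
\cite[Theorem 7.6]{Bocklandt}, \cite{BCT}.
We include a proof of the implication that we need.
Moving a matching by a distance function, as in Lemma \ref{lm:existence},
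is the familiar construction of extremal height functions \cite{Thurston,Propp}.

\section{Dimer models and perfect matchings} \label{sc:dimer}

A \emph{dimer model} $G=(B,W,E)$ is a finite graph embedded in $T$,
each of whose edges joins a black node in $B$ to a white node in $W$,
such that all nodes have valence at least two
and all faces are open disks.
Multiple edges are permitted.
We write $F$ for the set of faces.

The \emph{quiver} $Q$ of $G$ is the dual graph,
with each arrow directed so as to have the white node on its right.
We identify vertices of $Q$ with faces of $G$ and arrows with edges,
and write $s(a)$ and $t(a)$ for the source and the target of an arrow $a$.
Paths in $Q$ always follow the arrows, and may have length zero.
The quiver is the 1-skeleton of a cell decomposition of $T$
with one 2-cell for each node.
The boundary of a 2-cell is a closed path, called a \emph{small cycle}.
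Hence incoming and outgoing arrows alternate around each vertex.
Since $Q$ is connected and every arrow lies on a small cycle,
there is a path from any vertex to any other.
The preimages of $G$ and $Q$ in $\bR^2$ are denoted by $\Gt$ and $\Qt$.

For a function $\eta\colon E\to\bR$ and a path $p$ in $Q$ or $\Qt$,
let $\eta(p)$ be the sum of the values of $\eta$ along $p$.
The function $\eta$ is a cellular 1-cocycle
if and only if its sum at every node is zero.
In that case it has a class $[\eta]\in H^1(T;\bR)$,
and $\eta(p)$ depends only on the endpoints of $p$ when $p$ is a path in $\Qt$.
The coboundary of a function $d$ on the vertices of $Q$
is $\delta d(a)=d(t(a))-d(s(a))$.

A \emph{perfect matching} is a set $D$ of edges
containing exactly one edge at each node.
We identify $D$ with its indicator function,
and use the same letter for its lift to $\Gt$.
A path $p$ is \emph{allowed} by $D$ if $D(p)=0$.
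The \emph{height change} of $D$ relative to a reference matching $D_{\mathrm{ref}}$ is
\[
 h(D)=[D-D_{\mathrm{ref}}]\in H^1(T;\bZ).
\]
It is Poincar\'e dual to the class of $D-D_{\mathrm{ref}}$
regarded as a 1-cycle on $G$,
with all edges oriented from one color to the other.
The \emph{characteristic polygon} $\Delta\subset H^1(T;\bR)$
is the convex hull of all height changes.
It is independent of $D_{\mathrm{ref}}$ up to translation.

\begin{theorem}[{Birkhoff--von Neumann; see \cite[Chapter 18]{Schrijver}}]
\label{th:birkhoff}
A non-negative function on the edges of a finite bipartite graph
whose sum at every node is one
is a convex combination of perfect matchings.
\end{theorem}

\section{Alternating faces and cancellativity} \label{sc:zigzag}

A \emph{zigzag path} is a bi-infinite walk on $G$ or $\Gt$
which turns as far right as possible at white nodes
and as far left as possible at black nodes.

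\begin{definition}[\cite{IU}] \label{df:consistent}
A dimer model is \emph{consistent} if none of the following occurs:
\begin{itemize}
\item a zigzag path on $G$ is homologically trivial;
\item a zigzag path on $\Gt$ intersects itself;
\item two zigzag paths on $\Gt$ have two intersections
which they visit in the same order.
\end{itemize}
\end{definition}

Intersections take place along common edges.
In \cite{IU}, certain common edges at divalent nodes
are not counted as intersections.
This will not matter, because we exclude the three configurations
even when every common edge is counted.

\begin{theorem}[{\cite[Theorem 1.1]{IU}, \cite[Theorem 6.2]{Bocklandt}}]
\label{th:equivalence}
A dimer model in which every edge lies in a perfect matching
is cancellative if and only if it is consistent.
\end{theorem}

A face is \emph{alternating} for a perfect matching $D$
if every second side of it belongs to $D$.
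Equivalently, $D$ contains all the incoming arrows
or all the outgoing arrows at the corresponding vertex of $Q$.

\begin{lemma} \label{lm:euler}
If every edge of a dimer model lies in a perfect matching
without alternating faces, then the model is consistent.
\end{lemma}

\begin{proof}
Let $D$ be a perfect matching without alternating faces.
If a face $f$ has $2k_f$ sides,
then at most $k_f-1$ of them belong to $D$,
since no two consecutive sides do.
Summing over the faces gives
\[
 |B|+|W|=2|D|\le\sum_{f\in F}(k_f-1)=|E|-|F|.
\]
The two ends are equal by Euler's formula,
so exactly $k_f-1$ sides of each face $f$ belong to $D$.
Thus the average $x\colon E\to\bR$
of all perfect matchings without alternating faces
has sum $1$ at each node and sum $k_f-1$ over the sides of each face $f$.
It is positive by hypothesis,
and hence $0<x<1$ since no node is univalent.

Let $M$ be the medial graph of $\Gt$.
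Its vertices are the midpoints of the edges of $\Gt$,
and it has one edge cutting off each corner of each face of $\Gt$.
Its regions correspond to the nodes and the faces of $\Gt$,
and the four sectors at a vertex of $M$
are alternately node sectors and face sectors.
Zigzag paths correspond to walks on $M$ going straight through every vertex.
Each edge of $M$ lies on exactly one zigzag path, which orients it.
A node sector lies between an incoming and an outgoing edge,
and a face sector lies between two incoming or two outgoing edges.

At the midpoint of $e$, assign the angle $2\pi x(e)$ to both face sectors
and the angle $\pi-2\pi x(e)$, which may be negative, to both node sectors.
Then adjacent angles add up to $\pi$,
and the angles of any region with $m$ sides add up to $(m-2)\pi$.
Let $C$ be a simple closed curve in $M$ with $\ell$ edges,
having $n_0$ vertices, $n_1$ edges and $n_2$ regions in its interior,
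so that $n_0-n_1+n_2=1$.
For a vertex $e$ of $C$, let $\theta_e$ be the total angle at $e$ inside $C$.
Adding up the angles of the interior regions gives
$2\pi n_0+\sum_e\theta_e=(2n_1+\ell-2n_2)\pi$,
which is the Gauss--Bonnet formula
\begin{equation} \label{eq:GB}
 \sum_{e\in C}(\pi-\theta_e)=2\pi.
\end{equation}
A vertex where $C$ goes straight contributes zero.
At any other vertex, the two edges of $C$ bound a sector,
inside or outside $C$.
The contribution has absolute value $2\pi x(e)<2\pi$ for a node sector,
and $|\pi-2\pi x(e)|<\pi$ for a face sector.

Suppose that a zigzag path visits some vertex of $M$ twice.
A shortest segment of it with equal endpoints
is a simple closed curve which goes straight at all vertices
but at most one, contradicting \eqref{eq:GB}.
This excludes the first two configurations in Definition \ref{df:consistent},
since a homologically trivial zigzag path has closed lifts.

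Suppose that distinct zigzag paths $z$ and $w$ pass through a vertex $e$ of $M$,
and that their parts after $e$ meet.
Let $e'$ be the first vertex of $z$ after $e$
which lies on the part of $w$ after $e$.
The segments of $z$ and $w$ from $e$ to $e'$ form a simple closed curve.
It goes straight except at $e$, where both edges are outgoing,
and at $e'$, where both are incoming.
Both sectors are face sectors, which again contradicts \eqref{eq:GB}.
\end{proof}

\section{Confluent matchings and cancellativity} \label{sc:confluent}

\begin{definition} \label{df:confluent}
A perfect matching $D$ is \emph{confluent}
if there is a sequence $(o_N)_{N\ge1}$ of vertices of $\Qt$, tending to infinity,
such that each vertex of $\Qt$ has a path to $o_N$ allowed by $D$
for all sufficiently large $N$.
\end{definition}

The bound on $N$ may depend on the vertex.

\begin{lemma} \label{lm:existence}
Every corner $c$ of the characteristic polygon $\Delta$
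is the height change of a confluent perfect matching.
\end{lemma}

\begin{proof}
Take a perfect matching $D_0$ with $h(D_0)=c$.
We first claim that the classes of the closed paths in $Q$ allowed by $D_0$
span $H_1(T;\bR)$.
If not, some cocycle $\eta$ with $[\eta]\ne0$ vanishes on all these paths.
Let $g(v)$ be the minimum of $\eta(p)$
over the paths $p$ in $Q$ which start at $v$ and are allowed by $D_0$.
The minimum exists, because deleting a closed subpath of $p$ does not change $\eta(p)$.
For $a\notin D_0$ we have $g(s(a))\le\eta(a)+g(t(a))$,
that is, $(\eta+\delta g)(a)\ge0$.
So for small $\varepsilon>0$,
the function $D_0+\varepsilon(\eta+\delta g)$
is non-negative and has sum one at every node.
Theorem \ref{th:birkhoff} gives $c+\varepsilon[\eta]\in\Delta$.
The same holds for $-\eta$, which is impossible since $c$ is a corner.

Hence $D_0$ allows two closed paths $\gamma_1,\gamma_2$
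with linearly independent classes $u_1,u_2\in\bZ^2$.
Their intersection number is non-zero, so they share a vertex $o$.
Let $d(v)$ be the minimum of $D_0(p)$ over all paths $p$ in $Q$ from $v$ to $o$,
and put
\[
 D=D_0+\delta d.
\]
As above, $D$ is non-negative and has sum one at every node.
Being integer-valued, it is a perfect matching, and $h(D)=c$.
It still allows the closed paths $\gamma_1$ and $\gamma_2$.
It also allows any path $p$ from $v$ to $o$ attaining $d(v)$,
since $D(p)=D_0(p)+d(o)-d(v)=0$.

Fix a lift $o_0$ of $o$, and set $o_N=o_0+N(u_1+u_2)$.
Every vertex of $\Qt$ has a path allowed by $D$ to some lift $y$ of $o$.
The bi-infinite lift of $\gamma_1$ through $y$
meets the bi-infinite lift of $\gamma_2$ through $o_0$,
since they are periodic in independent directions.
Following the first and then the second,
we obtain an allowed path from $y-Nu_1$ to $o_0+Nu_2$ for all large $N$.
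Its translate by $Nu_1$ is an allowed path from $y$ to $o_N$.
\end{proof}

\begin{lemma} \label{lm:key}
If every edge of a dimer model lies in a confluent perfect matching,
then no confluent perfect matching has an alternating face.
\end{lemma}

\begin{proof}
Let $D$ be confluent, and let $v$ be a vertex of $\Qt$.
By confluence, some arrow leaving $v$ is not in $D$.
Suppose for contradiction that all arrows entering $v$ are in $D$.
Then a path allowed by $D$ which leaves $v$ never returns to it.

List the arrows at $v$ in cyclic order as $a_1,b_1,\dots,a_k,b_k$,
where $a_i$ is outgoing, $b_i$ is incoming, and $i\in\bZ/k\bZ$.
One of the two small cycles through $a_i$
consists of $a_i$, a path $p_i$, and $b_i$.
The other consists of $a_i$, a path $q_i$, and $b_{i-1}$.
Since a small cycle has only one arrow in $D$,
the arrow $a_i$ and the paths $p_i$ and $q_i$ are allowed by $D$.
In particular, $p_i$ and $q_i$ avoid $v$.
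The closed curve $\sum_i(p_i-q_i)$ is obtained from a small circle around $v$
by pushing it away from $v$ across the adjacent 2-cells,
so its winding number about $v$ is $\pm1$.

By confluence, there are paths $r_i$ allowed by $D$
from the vertices $s(b_i)$ to one common vertex.
For each $i$ we now have two allowed paths from $t(a_i)$ to that vertex,
whose difference is the closed curve
\[
 C_i=(p_i+r_i)-(q_i+r_{i-1}).
\]
Every vertex of $C_i$ is reached from $v$
by a path which begins with $a_i$ and is allowed by $D$.
In particular, $C_i$ avoids $v$.
Since $\sum_iC_i=\sum_i(p_i-q_i)$,
some $C_i$ has non-zero winding number about $v$,
and therefore separates $v$ from infinity.

For this $i$, take a confluent perfect matching $D'$ containing $a_i$.
It allows paths from $v$ to vertices arbitrarily far away,
so it allows a path $\alpha$ from $v$ to a vertex $y$ of $C_i$.
Let $\beta$ be a path from $v$ to $y$
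which begins with $a_i$ and is allowed by $D$.
Then
\[
 (D'-D)(\alpha)\le0<(D'-D)(\beta).
\]
This is a contradiction,
because $D'-D$ is a cocycle
and $\alpha$ and $\beta$ have the same endpoints in $\Qt$.
\end{proof}

It remains to put the three lemmas together.

\begin{proof}[Proof of Theorems \ref{th:union} and \ref{th:main}]
The first assertion of Theorem \ref{th:union} is Lemma \ref{lm:existence}.
Let $D_1,\dots,D_n$ be confluent perfect matchings, one for each corner of $\Delta$,
and let $H\subset G$ be their union.
Since $\Delta$ is non-degenerate,
the classes of the 1-cycles $D_i-D_1$ on $H$ span $H_1(T;\bR)$.
So $H$ contains two closed curves with linearly independent classes.
They meet, and hence lie in one connected component $G'$ of $H$.
A closed curve disjoint from $G'$ has intersection number zero with both,
and is therefore homologically trivial.

\emph{The graph $G'$ is a dimer model.}
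A simple closed curve in a face of $G'$ is homologically trivial,
so it bounds a disk in $T$.
This disk cannot contain $G'$, and $G'$ is connected,
so the disk lies in the face.
Thus all faces are simply connected, and hence are open disks.
If an edge of $H$ has a univalent end, then it belongs to every $D_i$.
It is then a whole component of $H$, which is not $G'$.

\emph{Its characteristic polygon is $\Delta$.}
Each $D_i'=D_i\cap G'$ is a perfect matching of $G'$.
Take $D_1$ and $D_1'$ as reference matchings.
Adding $D_1\setminus D_1'$ to a perfect matching of $G'$
gives a perfect matching of $G$ with the same height change,
so the polygon of $G'$ lies in $\Delta$.
It contains every corner of $\Delta$:
the part of $D_i-D_1$ outside $G'$ is homologically trivial,
so that $h(D_i')=h(D_i)$.

\emph{It is cancellative.}
A path in $\Qt$ allowed by $D_i$ becomes,
on forgetting the arrows dual to deleted edges,
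a path allowed by $D_i'$
between the faces of $\Gt'$ containing its endpoints.
Every face of $\Gt'$ contains at least one,
and only finitely many, vertices of $\Qt$.
Hence $D_i'$ is confluent on $G'$.
The matchings $D_i'$ cover the edges of $G'$ by construction,
so they have no alternating faces by Lemma \ref{lm:key}.
Therefore $G'$ is consistent by Lemma \ref{lm:euler},
and cancellative by Theorem \ref{th:equivalence}.
\end{proof}

\begin{remark} \label{rm:nodes}
The proof in \cite{BIU} also discards nodes
(see Theorem 1.1 and Proposition 4.1 there), and this cannot be avoided.
Take the hexagonal dimer model with two nodes and three edges,
and replace one edge by two parallel chains of three edges each.
The characteristic polygon is still a triangle.
The model is inconsistent,
because both zigzag paths through one of the chains continue through the other.
The only way to obtain a smaller dimer model with the same polygon
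is to delete a whole chain, together with its two inner nodes.
\end{remark}

\end{document}
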